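# Regular BPS black holes with hypermultiplet hair in $\mathcal N=2$, $d=5$ gauged supergravity

Claude

*Autonomous unpublished manuscript*

## Motivation

Celi's thesis [1], building on [2], derived the BPS equations for static, spherically symmetric configurations of five-dimensional gauged supergravity with vector multiplets and charged hypermultiplets. One of its main aims was a black hole joining two fixed points of the scalar flow, an $AdS_5$ vacuum and a regular horizon. Its one explicit solution has no fixed point, and the construction was left open. The static equations of [1] in fact give $|g_{tt}|\ge r^2/r_0^2$, where $r$ is the radius of the three-sphere, so we must allow rotation.

The local conditions for supersymmetry with general hypermultiplets were later obtained by Bellorín and Ortín [3]. Without hypermultiplets, rotating BPS black holes were found by Gutowski and Reall (GR) [4] and generalized in [5]. Their charges obey a non-linear constraint, and they are unique under various symmetry assumptions [6].

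With hypermultiplets the existence problem has persisted. The regular solutions of [7] with non-constant hyperscalars have no horizon. Hairy BPS black holes violating the charge constraint were conjectured in [8] and approached numerically in [9], but Dias, Mitra and Santos [10] argue that those limits are singular. Hair with angular momentum has been studied perturbatively [11] and as a gas surrounding a GR core [12]. Near-horizon geometries with hypermultiplets appear in [13]. To our knowledge, no BPS black hole in global $AdS_5$ with non-constant hyperscalars and a smooth horizon has been obtained.

Here we prove that such black holes exist. For **every** GR black hole of the $U(1)^3$ theory with three distinct parameters, there is a coupling to hypermultiplets in which a family of fully back-reacted hairy BPS black holes branches from it. These solutions have a **real analytic horizon**, are asymptotic to **global $AdS_5$ without sources**, and **violate the charge constraint with either sign**. The family can have arbitrarily many parameters, all invisible in the near-horizon geometry. The precise statement is Theorem 4.2.

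We proceed as follows. Section 1 fixes the theory. Section 2 reduces it to ordinary differential equations and finds the conditions for a regular horizon. Section 3 solves these equations near the two fixed points. In Section 4 we find three obstructions to joining the local solutions, and show that they can be cancelled among hypermultiplets of different charges. Two computations are deferred to the appendix.

## 1 General elements of the theory

Throughout, $(I,J,K)$ is a permutation of $(1,2,3)$, and repeated indices are not summed. For triples we write $a\cdot b=\sum_Ia_Ib_I$, $\Sigma a=\sum_I a_I$ and $a^\#_I=a_Ja_K$. The $AdS$ radius is one.

### 1.1 The scalar manifold and its gauging

We take two vector multiplets, with scalars $X_1X_2X_3=1$, and $N$ hypermultiplets with manifold $SU(N,2)/S(U(N)\times U(2))$. A point of this manifold is a positive 2-plane in $\mathbb C^N\oplus\mathbb C^2$ with Hermitian form $\mathrm{diag}(-1_N,1_2)$. It is the graph of an $N\times2$ matrix $\mathcal Z$, and the metric is
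$$g=4\,\mathrm{tr}\big[(1-\mathcal Z\mathcal Z^\dagger)^{-1}d\mathcal Z\,(1-\mathcal Z^\dagger\mathcal Z)^{-1}d\mathcal Z^\dagger\big].$$

Split $\mathbb C^N=\bigoplus_{a=1}^M\mathrm{Sym}^{n_a}\mathbb C^2$ into $M$ blocks, which we call species. We gauge the three commuting isometries $K_I$ generated by $T_I=\mathrm{diag}(E_I,0,1)$, where $E_I$ equals a real number $e_{aI}$ on block $a$. The covariant derivative is $\mathcal D=d-iA\cdot T$. The bosonic Lagrangian is
$$R-\sum_I\frac{\frac12(\partial X_I)^2+\frac14F_I^2}{X_I^2}-\frac12|\mathcal D\mathcal Z|^2+4\sum_{I<J}X_IX_J\vec P_I\cdot\vec P_J-\frac12|X\cdot K|^2, \tag{1.1}$$
plus the Chern–Simons term $F_1\wedge F_2\wedge A_3$. This is the theory of [3], in mostly plus signature, with $h^I=X_I/\sqrt3$ and $C_{123}=\sqrt3/2$.

Our solutions lie in the gauge-invariant submanifold $\mathcal Z=(\zeta,0)$, where $\zeta=(\zeta_1,\dots,\zeta_M)$ and $|\zeta|<1$. There the 2-plane has the orthonormal frame $(\zeta,1,0)/\sqrt{1-|\zeta|^2}$, $(0,0,1)$. The gauged $SU(2)$ connection is the traceless part of $\mathcal D$ projected on this frame. It equals $\frac i2\mathcal B\sigma_3$, with
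$$\mathcal B=P\cdot A-\frac{\mathrm{Im}\,\zeta^\dagger d\zeta}{1-|\zeta|^2},\qquad P_I=1+\sum_ae_{aI}\mu_a,\qquad \mu_a=\frac{|\zeta_a|^2}{1-|\zeta|^2}.$$
The moment maps are therefore $\vec P_I=(0,0,P_I)$. We also need the matrix
$$G_{IL}=\tfrac14g(K_I,K_L)=\sum_ae_{aI}e_{aL}\mu_a+(P_I-1)(P_L-1),\qquad I,L=1,2,3.$$
The point $X_I=1$, $\mathcal Z=0$ is a supersymmetric $AdS_5$ vacuum. In it $\zeta_a$ has squared mass $\Delta_a(\Delta_a-4)$, where $\Delta_a=\Sigma e_a$.

### 1.2 The time-like case

We use the following result of [3, §3.1]. Consider $t$-independent fields
$$ds^2=-f^2(dt+\omega)^2+f^{-1}h,\qquad A_I=-X_If(dt+\omega)+\hat A_I ,$$
and put $H_I=1/(fX_I)$. Hats denote quantities built from $\hat A_I$. Suppose that the four-dimensional metric $h$ carries anti-self-dual forms $\chi^r$ obeying the quaternion algebra, such that:

- the triplet $\chi^r$ is parallel for the Levi-Civita connection combined with the hatted $SU(2)$ connection;
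- $\hat{\mathcal D}\mathcal Z=\sum_rJ^r\circ\hat{\mathcal D}\mathcal Z\circ\chi^r$, where $J^r$ is the quaternionic structure;
- $\hat F_I^-=-(H_J\vec P_K+H_K\vec P_J)\cdot\vec\chi$ and $H\cdot\hat F^+=2(d\omega)^+$.

Then there is a Killing spinor. If the Maxwell equations also hold, so do all the equations of motion.

For $\mathcal Z=(\zeta,0)$ the connection points along $\sigma_3$. The first condition then says that $J=-\chi^3$ is a Kähler form and that the canonical bundle carries the connection $\hat{\mathcal B}$. The second holds if $\hat{\mathcal D}\zeta$ is complex linear, because the terms $r=1,2$ then cancel. On a simply connected Kähler base with Ricci form $\mathcal R$ it is thus enough to impose
$$\hat F_I^-=(H_JP_K+H_KP_J)J,\quad H\cdot\hat F^+=2(d\omega)^+,\quad \mathcal R=-d\hat{\mathcal B},\quad(\hat{\mathcal D}\zeta)^{0,1}=0. \tag{1.2}$$
For one field of charges $(2,0,0)$ these reproduce, with their signs, equations (3.16), (3.17), (3.20) and (3.22) of [7].

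## 2 Rotating BPS configurations with hypermultiplets

### 2.1 The ansatz and its BPS equations

Let $z\in S^3\subset\mathbb C^2$ and $\sigma=-iz^\dagger dz$. The round metric is $\sigma^2+ds^2_{FS}$, and $d\sigma=2J_{FS}$. We take
$$h=\frac{dx^2}{4xV}+xV\sigma^2+x\,ds^2_{FS},\qquad J=\tfrac12d(x\sigma),$$
$$H_I=\frac{y_I}x,\qquad\hat A_I=U_I\sigma,\qquad\omega=\frac Wx\sigma,\qquad\zeta_a=\sqrt{u_a}\,z^{\otimes n_a}, \tag{2.1}$$
where all functions depend on $x>0$. With $Y^3=y_1y_2y_3$ we have $f=x/Y$ and $X_I=Y/y_I$. A rotation of $z$ is compensated by a rigid symmetry of the hypermultiplets. This use of scalar multiplets to keep a problem one-dimensional comes from [14].

Write $D=x\,d/dx$. The Ricci form of $h$ is $d[(2-2V-DV)\sigma]$. Its $(1,0)$-forms are spanned by $dz-i\sigma z$ and $dx/(2xV)+i\sigma$. For any $w(x)$,
$$x\,d(w\sigma)=(Dw+w)\,J+(Dw-w)\,(\tfrac12dx\wedge\sigma-xJ_{FS}),$$
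and the last form is self-dual. The four conditions (1.2) therefore become
$$\begin{aligned}
DU_I&=y_JP_K+y_KP_J-U_I, & DW&=2W+P\cdot y^\#-y\cdot U,\\
DV&=2-2V+P\cdot U-\textstyle\sum_an_a\mu_a,\quad & V\,Du_a&=(n_a-e_a\cdot U)\,u_a .
\end{aligned}\tag{2.2}$$

### 2.2 Equations of motion

We have $A_I=a_Idt+b_I\sigma$, with $a_I=-x/y_I$ and $b_I=U_I-W/y_I$. By the last equation of (2.2), the hypermultiplet current is
$$g(K_I,\mathcal D\mathcal Z)=4Y^{-3}(Gy^\#)_I\,(x\,dt+W\sigma)+4V(DP_I)\,\sigma .$$
Put $c_I=y_I^2Y^{-3}(xb_I'-Wa_I')$, where a prime denotes $d/dx$. Only the $t$ and $\sigma$ components of the Maxwell equations are non-trivial. They read
$$D\big[y_I^2Va_I'+Wc_I+b_Jb_K\big]+(Gy^\#)_I+W\,DP_I=0,$$
$$(xc_I)'-y_I^2Y^{-3}b_I+a_J'b_K+a_K'b_J+DP_I=0 .$$

Equations (2.2) give $c_I=-P_I+(y_JU_J+y_KU_K-W)/y^\#_I$. The second Maxwell equation, multiplied by $y_I^\#$, becomes
$$y_JDU_J+y_KDU_K-y_IU_I-(D-2)W-P_Iy_I^\#=0,$$
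which follows from (2.2). In the first, the bracket equals $V(D-1)y_I+U_I^\#-P_IW$. That equation is therefore equivalent to the pair
$$V(D-1)y_I=W-U_I^\#-Q_I,\qquad DQ_I=(Gy^\#)_I-(P_I-1)DW, \tag{2.3}$$
where the first equation defines $Q_I$. This proves:

**Proposition 2.1.** *Every solution of (2.2)–(2.3) with $y_I,V>0$, $u_a\ge0$ and $\sum_a u_a<1$ gives a supersymmetric solution of the theory.*

This is a first-order system for the $u_a$ and the eleven functions $\xi=(y_I,U_I,V,W,Q_I)$. It is invariant under $x\to\lambda x$.

Let $s_1,s_2,s_3$ be the elementary symmetric polynomials of three positive numbers $q_I$. Put $V_0=1+s_1$ and $W_0=s_2/2$. The GR solution has $u_a=0$ and
$$\begin{gathered}y_I=x+q_I,\qquad U_I=x+q_J+q_K,\qquad V=x+V_0,\\ W=x^2+s_1x+W_0,\qquad Q_I=q_I+W_0-q_I^\#.\end{gathered} \tag{2.4}$$
For any solution define $\Gamma=Y^3V-W^2$. On (2.4), $\Gamma=Y^3+s_3x+s_1s_3-W_0^2$ increases with $x\geq0$. The solution is a black hole when $\Gamma_0=s_3V_0-W_0^2>0$.

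### 2.3 Restrictions from the horizon

Suppose that $\xi$ is analytic at $x=0$, with $y_I,V,\Gamma>0$ there. Set $z=e^{-i\psi}\tilde z$ and $A_I=\tilde A_I+d\Lambda_I$, and introduce an ingoing time $v$, by
$$dt=dv-\frac{\sqrt\Gamma\,dx}{2x^2V},\qquad D\psi=\frac W{2V\sqrt\Gamma},\qquad D\Lambda_I=\frac{Vy_I^\#-WU_I}{2V\sqrt\Gamma}.$$
Then
$$ds^2=-\frac{x^2YV}\Gamma dv^2+\frac Y{\sqrt\Gamma}\,dv\,dx+\frac\Gamma{Y^2}\Big(\tilde\sigma-\frac{xW}\Gamma dv\Big)^2+Yds^2_{FS},\qquad\tilde A_I=a_Idv+b_I\tilde\sigma. \tag{2.5}$$
These fields and the $X_I$ are analytic across $x=0$, which is a degenerate Killing horizon.

In this gauge $\tilde\zeta_a=\sqrt{u_a}\,e^{-i(n_a\psi+e_a\cdot\Lambda)}\tilde z^{\otimes n_a}$. Unless it vanishes identically, it is $x^{m_a/2-i\kappa_a}$ times an analytic vector that is non-zero at $x=0$, where
$$m_a=\frac{n_a-e_a\cdot U}V\Big|_{x=0},\qquad\kappa_a=\frac{m_aW+e_a\cdot y^\#}{2\sqrt\Gamma}\Big|_{x=0}.$$
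We conclude:

**Proposition 2.2.** *A non-trivial $\zeta_a$ that vanishes on the horizon extends analytically across it if and only if $m_a$ is a positive even integer and $\kappa_a=0$.*

If all the $\zeta_a$ vanish at $x=0$, then (2.2) gives $W(0)=\frac12\Sigma y^\#(0)>0$. Regular hair thus needs $e_a\cdot X<0$ on the horizon, while decay at infinity needs $e_a\cdot X\to\Delta_a>0$. Within our ansatz this excludes the theory without vector multiplets, and also the charges $(2,0,0)$ that arise on $S^5$. We must use charges of mixed signs.

## 3 Solutions near the two fixed points

From now on we fix positive, pairwise distinct $q_I$ with $\Gamma_0>0$. We need a parameter-dependent form of the classical Briot–Bouquet theorem.

**Lemma 3.1.** *Let $F(\tau,w,p)$ be holomorphic near $(0,w_0,p_0)$. Suppose that a holomorphic $\bar w(\tau,p)$, with $\bar w(0,p_0)=w_0$, solves $\tau\partial_\tau w=F$ up to $O(\tau^k)$, where $k\ge1$. If no integer $\ge k$ is an eigenvalue of $\partial_wF(0,w_0,p_0)$, there is a unique solution $w=\bar w+O(\tau^k)$ holomorphic near $(0,p_0)$.*

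*Proof.* An error of order $\tau^l$, with $l\ge k$, is removed by a unique correction $w_l(p)\tau^l$. After finitely many steps the order $l$ of the error exceeds a local Lipschitz constant $C$ of $F$ in $w$. The map
$$\delta\mapsto\int_0^\tau\big[F(\tau,\bar w+\delta,p)-\tau\partial_\tau\bar w\big]\frac{d\tau}\tau,$$
with integration along rays, then contracts by the factor $C/l$ in the norm $\sup|\tau|^{-l}|\delta|$ on a small polydisc. ∎

### 3.1 The horizon

Let $\mathcal A_0$ be the Jacobian of $D\xi$ with respect to $\xi$ at the GR horizon. It does not depend on the hypermultiplets. Fix an integer $m_*>\|\mathcal A_0\|+2$.

We call a triple of integers $(\Delta,m,n)$ *admissible* if $\Delta\ge5$, $n\ge1$, and $m\ge m_*$ is even. It defines a species with charges
$$e_I=\frac{p(-q_I)}{\Pi_I},\qquad p(x)=\Delta x^2+(n-mV_0)x-mW_0,\qquad\Pi_I=(q_I-q_J)(q_I-q_K). \tag{3.1}$$
By Lagrange interpolation, $e\cdot y^\#=p(x)$ on (2.4). Comparing coefficients gives $\Sigma e=\Delta$, $e\cdot U(0)=n-mV_0$ and $e\cdot q^\#=-mW_0$. So the conditions of Proposition 2.2 hold, with exponent $m$. On (2.4) the equation for $u$ is solved by
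$$\bar u=x^m(x+V_0)^{-m-\Delta}. \tag{3.2}$$

Take $M$ admissible species and use the variables $(\xi,x^{-m_a}u_a)$. The GR solution together with $u_a=\epsilon_a\bar u_a$ solves the system up to $O(x^{m_*})$. The Jacobian at $x=0$, $\epsilon=0$ is $\mathrm{diag}(\mathcal A_0,0)$. Lemma 3.1 gives exact solutions
$$\xi=\xi_{GR}+O(x^{m_*}),\qquad u_a=\epsilon_a\bar u_a\,(1+O(x^{m_*})), \tag{3.3}$$
analytic in $x$ and in small $\epsilon\in\mathbb R^M$. For $\epsilon_a>0$ they have analytic horizons.

### 3.2 Infinity

Use $\tau=1/x$ and the normalized variables
$$(y/x,\ U/x,\ V/x,\ W/x^2,\ Q/x^2,\ x^{\Delta_a}u_a).$$
In these variables the system is holomorphic at $\tau=0$. At the limiting point of (2.4) its Jacobian has eigenvalues in $\{0,1,2,3\}$ (Appendix A.1).

Let bars denote (2.4) with parameters $\hat q$ close to $q$. For constants $k_I$ and $\nu$, put $\ell_I=\frac16\hat q\cdot k-\frac12\hat q_Ik_I$ and
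$$\begin{gathered}
y_I=\bar y_I+\frac{\ell_I}{x^2},\qquad U_I=\bar U_I+\frac{k_I}x+\frac{\ell_I}{x^2},\qquad V=\bar V+\frac{\Sigma k}x+\frac\nu{x^2},\\
W=\bar W+\frac{\Sigma k}2+\frac{\hat q\cdot k}{3x},\qquad Q_I=\bar Q_I+k_I-\frac{\Sigma k}2 .
\end{gathered}\tag{3.4}$$
Let $u_a\sim\eta_ax^{-\Delta_a}$ solve its linear equation on this background. Then the normalized system holds up to $O(\tau^4)$ (Appendix A.1), and Lemma 3.1 completes (3.4) to an exact solution. Including the scaling $\lambda$, we get an analytic family with the $8+M$ parameters $(\lambda,\hat q,k,\nu,\eta)$. We call it the *outer family*.

To read off its asymptotics, rescale $x$ and $t$ so that $\lambda=1$. Then
$$\Gamma=Y^3+(\hat s_3+\nu-\tfrac23\hat q\cdot k)x+O(1),\qquad xW/\Gamma=1-j/x^2+O(x^{-3}),$$
where
$$j=\tfrac12\hat s_2+\hat s_3+\nu-\tfrac12\Sigma k-\tfrac23\hat q\cdot k. \tag{3.5}$$
With $\rho^2=Y$ and $\sigma_0=\sigma-dt$,
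$$ds^2\simeq-(1+\rho^2)dt^2+\frac{d\rho^2}{1+\rho^2}+\rho^2\big[(\sigma_0+j\rho^{-4}dt)^2+ds^2_{FS}\big],$$
up to relative corrections $O(\rho^{-4})$ in the diagonal coefficients and $O(\rho^{-6})$ in the angular velocity. The matter fields behave as
$$X_I=1+O(\rho^{-2}),\quad A_I=\big(-1+Q_I\rho^{-2}+O(\rho^{-4})\big)dt+O(\rho^{-2})\sigma_0,\quad\zeta_a=O(\rho^{-\Delta_a}).$$
No logarithms occur. The boundary is the round $\mathbb R\times S^3$, the boundary gauge fields are flat, and all scalars are normalizable.

The limits of the $Q_I$ are the electric charges, and $j$ is the common value of the two angular momenta. In these units the charge constraint of [4,5] is $\mathcal C=0$, where [10, eq. (1.3)]
$$\mathcal C=Q_1Q_2Q_3+j^2-(1+\Sigma Q)(\Sigma Q^\#-2j).$$
On the GR family, (2.4) and (3.5) give $\det(\partial Q/\partial q)=\prod_I(1+q_I)$ and $2\,dj=\sum_I(q_J+q_K)dQ_I$. Also $\partial_j\mathcal C=2\prod_I(1+q_I)$ there. Hence, at a GR point,
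$$d\mathcal C=\prod_I(1+q_I)\,\Big[2\,dj-\sum_I(q_J+q_K)\,dQ_I\Big]. \tag{3.6}$$

## 4 Black holes with hypermultiplets

### 4.1 The obstructions

The outer family has codimension three in the space of solutions. We must choose $\epsilon$ so that (3.3) belongs to it. The difficulty is that every $\epsilon_a$ has to be positive.

Linearizing about (2.4) with $\delta u_a=0$ gives
$$\begin{gathered}
(D+1)\delta U_I=\delta y_J+\delta y_K,\qquad(D-2)\delta W=x\Sigma\delta y-y\cdot\delta U,\qquad(D+2)\delta V=\Sigma\delta U,\\
V(D-1)\delta y_I=q_I\delta V+\delta W-U_J\delta U_K-U_K\delta U_J-\delta Q_I,\qquad D\delta Q_I=0 .
\end{gathered}\tag{4.1}$$
The solution space has dimension 11. The variations of $(\lambda,\hat q,k,\nu)$ span an 8-dimensional subspace $\mathcal T$.

For functions $\varphi=(\phi_I,\alpha_I,\beta,\gamma)$ define the pairing
$$\mathcal I(\varphi,\delta\xi)=\phi\cdot\delta Q+V\,D\phi\cdot\delta y-\alpha\cdot\delta U-\beta\,\delta W-\gamma\,\delta V .$$
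It is constant on all solutions of (4.1) precisely when $\varphi$ solves the adjoint system
$$\begin{gathered}
(D+2)\beta=D\Sigma\phi,\qquad(D-2)\gamma=q\cdot D\phi,\qquad\alpha_J+\alpha_K=(D+1)(VD\phi_I)-x\beta,\\
(D-1)\alpha_I=\beta y_I-\gamma-U_KD\phi_J-U_JD\phi_K .
\end{gathered}\tag{4.2}$$

We first construct the adjoint solutions that annihilate $\mathcal T$. Consider the system
$$\begin{gathered}
D(VD\phi_I)=(V_0-2q_I)\phi_I-(q_J+q_K)(D+1)\Psi+q\cdot\phi-\gamma,\\
(D+2)\Psi=\Sigma\phi,\qquad(D-2)\gamma=q\cdot D\phi .
\end{gathered}\tag{4.3}$$
Given a solution, set $\beta=D\Psi$ and define $\alpha$ by the first line of (4.2), which then holds in full. The first equation of (4.3) says exactly that $\mathcal I(\varphi,\partial\xi_{GR}/\partial q_I)=0$ for each $I$. Differentiating these identities gives the second line of (4.2), because the vectors $\partial U/\partial q_I$ span $\mathbb R^3$.

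Expand $\phi=\sum_{k\ge1}\phi^{(k)}x^{-k}$, and likewise $\Psi$ and $\gamma$. Then $\gamma_k=\frac k{k+2}\,q\cdot\phi^{(k)}$, $(2-k)\Psi_k=\Sigma\phi^{(k)}$, and
$$k(k+1)\phi_I^{(k+1)}=-\big[(k^2-1)V_0+2q_I\big]\phi_I^{(k)}+(k-1)(s_1-q_I)\Psi_k+\frac{2\,q\cdot\phi^{(k)}}{k+2}. \tag{4.4}$$
The case $k=1$ gives $\Sigma\phi^{(2)}=0$. The recursion is therefore consistent, with $\phi^{(1)}$ and $\Psi_2$ free. The series converge, since infinity is a regular singular point of (4.3).

The pairing with the variations of $k_I$ and $\nu$ tends to zero at infinity, so it vanishes. The pairing with the scaling variation $D\xi_{GR}$ is
$$-\tfrac x2\big[(D-1)(VD\Sigma\phi)+(x+2s_1)D\Psi+2\gamma\big]=\Psi_2-\Sigma\phi^{(1)}-\tfrac13q\cdot\phi^{(1)}.$$
We therefore impose
$$\Psi_2=\Sigma\phi^{(1)}+\tfrac13q\cdot\phi^{(1)}. \tag{4.5}$$
The resulting three-dimensional space $\mathcal K_3$, parametrized by $\phi^{(1)}$, is the annihilator of $\mathcal T$.

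One more solution of (4.2) measures the charge constraint:
$$\varphi_0:\qquad\phi_I=\beta=x,\qquad\alpha_I=xV,\qquad\gamma=-2x^2-s_1x .$$
On $\mathcal T$, (3.4) and (3.5) give
$$\mathcal I(\varphi_0,\delta\xi)=2\,\delta\nu-\Sigma\delta k-\tfrac13q\cdot\delta k=2\,\delta j-\sum_I(q_J+q_K)\delta Q_I. \tag{4.6}$$
By (3.6) this is a positive multiple of $\delta\mathcal C$. Put $\mathcal K=\mathcal K_3\oplus\mathbb R\varphi_0$.

Now include $\delta u=\bar u$ for one admissible species. The extra terms in (2.2)–(2.3) give $D\mathcal I=\bar u\,[(e\cdot\phi)\,p+B]$, where
$$B=-(e\cdot\phi)DW-\sum_I\alpha_I(y_Je_K+y_Ke_J)-\beta\,e\cdot y^\#-\gamma\,(e\cdot U-n).$$
Adjoint solutions are $O(x^{-\|\mathcal A_0\|})$ as $x\to0$, by Gronwall's inequality. So $\mathcal I$ vanishes at the horizon for the linearization of (3.3), and its limit at infinity is $\sum_a\epsilon_aS_a(\varphi)$. Here each species contributes the linear functional
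$$S(\varphi)=\int_0^\infty\bar u\,\big[(e\cdot\phi)\,p+B\big]\frac{dx}x,\qquad\varphi\in\mathcal K. \tag{4.7}$$
The integral converges because $m\ge m_*$ and $\Delta\ge5$.

### 4.2 The choice of the gauging

We claim that the functionals (4.7) of all admissible species generate $\mathcal K^*$ as a convex cone. Otherwise they lie in a closed half-space, so there is a non-zero $\varphi\in\mathcal K$ with $S(\varphi)\ge0$ for every admissible species.

Take any triple $(\Delta,m,n)$ of positive integers and multiply it by a large even integer $L$. The new triple is admissible. In (4.7) the first term in brackets scales as $L^2$, the term $B$ scales as $L$, and $\bar u$ becomes $\bar u^L$.

The function $\bar u$ has a unique maximum, at $x_*=mV_0/\Delta$, and decays as a power at both ends. The other factors are bounded by fixed powers of $x$ and $1/x$. Dividing by $L^2\int\bar u^Ldx/x$ and letting $L\to\infty$ therefore gives
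$$\big(e\cdot\phi(x_*)\big)\,p(x_*)\ge0 .$$
By homogeneity and continuity, this holds for all positive real triples.

Fix $x>0$ and choose $\Delta=1$, $m=x/V_0$. Then $x_*=x$ and $p(x)=(n-r)x$, where
$$r=W_0/V_0>0 .$$
The factor $p(x)$ changes sign at $n=r$, so $e\cdot\phi(x)$ must vanish there. At $n=r$, (3.1) gives $e_I=(x+q_I)(q_I-r)/\Pi_I$. Hence
$$\sum_I\frac{(x+q_I)(q_I-r)}{\Pi_I}\,\phi_I(x)=0\qquad\text{for all }x>0. \tag{4.8}$$

A component $c\,\varphi_0$ of $\varphi$ contributes $cx$ to the left side, while the component in $\mathcal K_3$ contributes a term bounded at infinity. So $\varphi\in\mathcal K_3$. In Appendix A.2 we expand (4.8) in $1/x$ and show that it forces $\phi^{(1)}=0$. This contradicts $\varphi\ne0$ and proves the claim.

Finitely many species suffice to generate a basis of $\mathcal K^*$ and its negatives, and adding further species does no harm. If the $q_I$ are rational, the same argument works with only those species that have integer charges, since $L$ can be chosen to clear denominators. This proves:

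**Proposition 4.1.** *For every sufficiently large $M$ there are $M$ distinct admissible species such that every $S\in\mathcal K^*$ equals $\sum_a\epsilon_aS_a$ with all $\epsilon_a>0$. For rational $q_I$ their charges can be taken to be integers.*

To get strictly positive coefficients, write $S-\sum_aS_a$ as a non-negative combination and add one to each coefficient.

### 4.3 The non-linear solutions

Choose such species, and identify solutions near GR with their values at $x=1$, in $\mathbb R^{11+M}$. The outer family is an analytic submanifold of codimension three. Locally it is the zero set of an analytic submersion $\mathcal F$ to $\mathbb R^3$. Extend the asymptotic charges $Q_I$ and $j$, and hence $\mathcal C$, analytically off this submanifold.

Every solution of the full linearized system defines $\mathcal I_\infty=\lim_{x\to\infty}\mathcal I(\,\cdot\,,\delta\xi)\in\mathcal K^*$. This limit vanishes for variations of the $\eta_a$, since they change the normalized components of $\xi$ only at order $\tau^4$. The tangent space of the outer family is therefore exactly the set on which $\mathcal I_\infty$ vanishes on $\mathcal K_3$. By (3.6) and (4.6), $\mathcal I_\infty(\varphi_0)$ is a non-zero multiple of $d\mathcal C$ on that space. Thus $(d\mathcal F,d\mathcal C)$ and $\mathcal I_\infty$ are surjections onto four-dimensional spaces with the same kernel, and they differ by a linear isomorphism.

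Evaluate $(\mathcal F,\mathcal C)$ on the horizon solutions (3.3). By Proposition 4.1, its differential at $\epsilon=0$ is onto $\mathbb R^4$, and it maps two vectors $\epsilon^\pm$ with positive entries to $(0,\pm1)$. By the implicit function theorem, $\{\mathcal F=0\}$ is an $(M-3)$-dimensional analytic manifold through $\epsilon=0$. Curves in it with initial velocity $\epsilon^\pm$ enter the region where all $\epsilon_a>0$, and along them $\pm\mathcal C>0$.

Each point of this manifold with small positive $\epsilon_a$ is an exact solution on $0\le x<\infty$, of the form (3.3) at the horizon and in the outer family at infinity. It is uniformly close to GR, using the normalized variables for $x\geq1$. So $y_I,V,\Gamma>0$ and $\sum_a u_a<1$ everywhere. The equation for $u_a$ is linear, so $u_a>0$ for all $x>0$. The parameters are physical, since $\epsilon_a$ is determined by the gauge- and scale-invariant limit of $u_a/(y_1-q_1)^{m_a}$ at the horizon.

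It remains to check the global structure. Since $g^{tt}=-\Gamma/(x^2YV)<0$, the exterior has a time function. Outgoing null curves reach infinity from every exterior point, while by (2.5) future-directed causal curves cross $x=0$ only inwards. So $x=0$ is the event horizon. The Killing spinor is parallel for an analytic connection on a simply connected manifold, so it extends across the horizon. The remaining supersymmetry conditions and the field equations persist by analyticity.

We have proved:

**Theorem 4.2.** *Let $q_1,q_2,q_3>0$ be pairwise distinct, with $s_3(1+s_1)>s_2^2/4$. For every sufficiently large $M$ there is a gauging as in Section 1.1, with $M$ species, that admits an $(M-3)$-parameter family of supersymmetric black holes with the following properties.*

1. *All fields are real analytic on and outside a degenerate event horizon with $S^3$ sections. The exterior has no closed causal curves.*
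2. *The solutions are asymptotic to global $AdS_5$, with the source-free fall-off of Section 3.2.*
3. *Every $\zeta_a$ is non-zero throughout the exterior. The hyperscalars reach the fixed point $\mathcal Z=0$ both on the horizon and at infinity.*
4. *The family accumulates at the GR black hole with parameters $q_I$. All its members share that black hole's near-horizon geometry and area $2\pi^2\sqrt{\Gamma_0}$.*
5. *The function $\mathcal C$ of the asymptotic charges takes both signs on the family.*

*If the $q_I$ are rational, all hyperscalar charges can be taken to be integers.*

### 4.4 Varying the horizon in a fixed theory

Analyticity ties the gauging to the horizon through Proposition 2.2. Finite differentiability does not. Given $k\ge2$, choose $m_*>2k+2$ above, keep the resulting theory fixed, and let the $q_I$ vary slightly.

The exponents $m_a(q)$ need no longer be integers, but they exceed $m_*-1$. The contraction in Lemma 3.1 applies directly on a sector $|\arg x|<1$, with $l=m_*-1$. It gives horizon solutions with $\xi=\xi_{GR}+O(x^{m_*-1})$, analytic in $(\epsilon,q)$. By Cauchy's estimates, $\xi-\xi_{GR}$ and $\tilde\zeta_a$ vanish at $x=0$ together with their first $k$ derivatives. Attaching the GR interior in the coordinates (2.5) gives a $C^k$ solution of the field equations.

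At $\epsilon=0$ the map $(\epsilon,q)\mapsto(\mathcal F,\mathcal C,Q)$ has rank seven. Indeed, $\epsilon$ controls $(\mathcal F,\mathcal C)$, while $q$ leaves these at zero and controls $Q$. The rank remains seven at nearby hairy solutions. Since $\partial_j\mathcal C\neq0$, we obtain:

**Corollary 4.3.** *For every $k\geq2$ the theory in Theorem 4.2 can be chosen so that hairy black holes with a BPS exterior, global $AdS_5$ asymptotics and a $C^k$ horizon realize an open set of charges $(Q_1,Q_2,Q_3,j)$, extending to both sides of $\mathcal C=0$.*

## Conclusion

Black holes joining two fixed points, as sought in [1], exist once rotation is allowed. With hypermultiplets, neither supersymmetry nor analyticity of the horizon enforces the charge constraint. The near-horizon geometry also fails to determine the exterior, even for a metric with $SU(2)\times U(1)$ symmetry, in contrast with the theorems of [6] for the theory without hypermultiplets.

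The mechanism is the change of sign of $e\cdot X$ outside the horizon. Regularity requires it. It also lets the hair of different species be concentrated where $e\cdot X$ has opposite signs, so that their effects on the boundary can cancel.

The theorem covers small amplitudes, and the proof does not give an explicit list of charges or a bound on the number of hypermultiplets. We do not claim an embedding of these gaugings in string theory, so there is no conflict with the findings of [10] for $AdS_5\times S^5$.

## Appendix A: Some computations

### A.1 The expansion at infinity

At $\tau=0$ the normalized variables of GR take the values $y_I=U_I=V=W=1$ and $Q_I=0$. The Jacobian is block triangular. The hyperscalars give the eigenvalue 0, the $Q_I$ give 2, and $V$ gives 3. A mode $\tau^\kappa$ of the remaining variables obeys
$$(2-\kappa)\delta U_I=\delta y_J+\delta y_K,\quad-\kappa\,\delta W=\Sigma\delta y-\Sigma\delta U,\quad-\kappa\,\delta y_I=\delta W-\delta U_J-\delta U_K .$$
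The traceless part requires $(\kappa-1)^2=0$, and the trace part requires $\kappa(\kappa-1)^2=0$.

Next insert (3.4) in the system. The hyperscalars enter only at relative order $\tau^{\Delta_a}$ and can be dropped. Since $\Sigma\ell=0$, the equations for $U_I$, $V$ and $Q_I$ then hold exactly.

In the equation $(D-2)W=\Sigma y^\#-y\cdot U$, both sides differ from their GR values by $-\Sigma k-\hat q\cdot k/x+O(x^{-2})$. In $V(D-1)y_I+U_I^\#-W+Q_I$ the constant term cancels, and the coefficient of $1/x$ is
$$-4\ell_I-2\hat q_Ik_I+\tfrac23\hat q\cdot k=0 .$$
Both equations have leading terms of order $x^2$, so the relative error is $O(\tau^4)$.

### A.2 Equation (4.8) has no non-zero solution in $\mathcal K_3$

For a polynomial $F$ put $\langle F\rangle_k=\sum_IF(q_I)\phi_I^{(k)}/\Pi_I$. We use $s_2=2rV_0$, the relation $q_I^3=s_1q_I^2-s_2q_I+s_3$, and the sums $\sum_Iq_I^l/\Pi_I=0,0,1,s_1$ for $l=0,1,2,3$. In this notation
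$$\Sigma\phi^{(k)}=\langle3q^2-2s_1q+s_2\rangle_k,\qquad q\cdot\phi^{(k)}=\langle s_1q^2-2s_2q+3s_3\rangle_k .$$

Let $g_k=\langle q-r\rangle_k$ and $h_k=\langle q(q-r)\rangle_k$. Equation (4.8) says that $g_1=0$ and $g_{k+1}=-h_k$. The recursion (4.4) gives
$$k(k+1)g_{k+1}=-(k^2-1)V_0g_k-2h_k-(k-1)\Psi_k .$$
For $k=2$ and $k=3$ we obtain the two conditions
$$\Psi_2=4h_2-3V_0g_2,\qquad\Psi_3=5h_3+4V_0h_2. \tag{A.1}$$

Put $a=\langle1\rangle_1$ and $c=\langle q^2\rangle_1$. Since $g_1=0$, we have $\langle q\rangle_1=ra$. From (4.5) and from (4.4) with $k=1$,
$$\Psi_2=(3+\tfrac13s_1)c+(2r+s_3-\tfrac43r^2V_0)a,$$
$$\langle1\rangle_2=-ra,\qquad\langle q\rangle_2=-c,\qquad d:=\langle q^2\rangle_2=\tfrac23(r^2V_0a-s_1c).$$
Hence $g_2=r^2a-c$ and $h_2=d+rc$. The first condition in (A.1) becomes
$$4r\,c+(r^2V_0-2r-s_3)\,a=0. \tag{A.2}$$

For the second condition we need
$$R:=q\cdot\phi^{(2)}=s_1d+4rV_0c-3rs_3a,\qquad\langle q^3\rangle_2=s_1d+2rV_0c-rs_3a .$$
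Equation (4.4) with $k=2$, together with $\Psi_3=-\Sigma\phi^{(3)}$, gives
$$12\Psi_3=R-4s_1\Psi_2,\qquad6h_3=-3V_0h_2-2\langle q^3\rangle_2+2rd+r\Psi_2+\tfrac12R .$$
Twelve times the second condition is therefore
$$18V_0h_2-20\langle q^3\rangle_2+20rd+4R+(10r+4s_1)\Psi_2=0 .$$
Substituting $\Psi_2=4h_2-3V_0g_2$ and dividing by $2r$, we find
$$(12+20r)\,c+(6rV_0+5r^2V_0+4s_3)\,a=0. \tag{A.3}$$

The determinant of the linear system (A.2)–(A.3) is
$$4\big[3r^2V_0+10r^2+6r+3s_3(1+3r)\big]>0 .$$
So $a=c=0$, and $\langle1\rangle_1=\langle q\rangle_1=\langle q^2\rangle_1=0$. The $q_I$ are distinct, so $\phi^{(1)}=0$. ∎
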